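# Exact simulation of rough stochastic Volterra equations with Gaussian expansion and Malliavin weights

Claude

*Autonomous unpublished manuscript*

**Abstract.** We construct an algorithm that samples the finite-dimensional distributions of a multidimensional stochastic Volterra equation exactly, at finite expected cost. The kernel is fractional, with arbitrary Hurst indices in $(0,1/2]$. The diffusion matrix is state dependent, bounded, uniformly elliptic and Hölder continuous, and the drift is bounded and measurable. Only point values of the coefficients are used. The algorithm rests on a convergent Gaussian expansion with bounded Malliavin weights, and on a lower bound for the density that matches the size of these weights in the tails. For the rough Bergomi model, we obtain exact samples of the log-price clipped to any compact interval.

## 1. Introduction

Option prices are expectations under laws that are seldom known explicitly. One way to compute them is to expand the law around a Gaussian one. Takahashi and Yamada (2016) approximate a short transition of an elliptic diffusion by $\mathbb E[f(\bar X)\mathcal M]$, where $\bar X$ is Gaussian and $\mathcal M$ is a Malliavin weight. Composing these operators gives weak approximations of any order and improves the accuracy in the tails. A bias remains, and the weights can be negative.

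Exact simulation removes both defects. Beskos and Roberts (2005) achieved it for a class of scalar diffusions. Blanchet and Zhang (2020) treated multivariate elliptic diffusions, at infinite expected cost. Blanchet, Jin and Liu (2026) recently obtained finite expected cost for uniformly elliptic diffusions with $C_b^1$ coefficients. Their method, like that of Takahashi and Yamada, joins short transitions by the Markov property.

Rough volatility models [Bayer, Friz and Gatheral (2016)] lack this property. They are stochastic Volterra equations
$$X_t=\int_0^tK(t-s)\{b(s,X_s)\,ds+\sigma(s,X_s)\,dB_s\},$$
where $K(t)$ behaves like $t^{H-1/2}$ and $H$ is often near $0.1$. For Lipschitz coefficients, Richard, Tan and Yang (2021) prove strong order $H$ for the Euler scheme, and a cost $O(\epsilon^{-2/H})$ for multilevel Monte Carlo with accuracy $\epsilon$. Better weak rates are known when the volatility is a function of a Gaussian process [Gassiat (2023), Friz, Salkeld and Wagenhofer (2025), Alfonsi and Kebaier (2026)]. Chen, Dong and Ni (2019) simulate fractional Brownian motion and related equations within a prescribed tolerance. We know of no exact sampler for general equations with a singular kernel and state-dependent noise.

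This paper gives such a sampler for every $H\in(0,1/2]$. It returns a vector with exactly the law of $(X_{T_1},\dots,X_{T_\ell})$ after a number of operations with finite mean (Theorem 3).

There are two difficulties. The first is that there is no semigroup to expand. We expand the joint law on a whole set of times instead. An impulse at one time can be replaced by a square integrable control with the same effect at all later times of the set, and these controls are almost orthogonal. This gives an exact formula $\mathbb E[f(X)]=\mathbb E[f(\bar X)\mathcal M]$ with a bounded weight.

The second difficulty lies in the tails. Turning a signed weight into an acceptance decision is expensive where the weight is much larger than the density, and Gaussian bounds with different exponents are not enough. We refine the time grid as the proposed point moves outward, and prove that the weight and the density then have the same exponential order.

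Several ingredients come from earlier work:

- Freezing coefficients at the terminal point is the classical parametrix method [McKean and Singer (1967), Bass and Perkins (2009)]. For its randomization, see Bally and Kohatsu-Higa (2015) and Andersson and Kohatsu-Higa (2017).
- Blanchet, Jin and Liu (2026) combine bounded parametrix estimators with rejection and Bernoulli factories.
- Itô calculus for the forward curve is developed in Viens and Zhang (2019). For integration by parts in the Volterra setting, see Pannier (2026).
- Our lower bound uses a stabilizing control, in the spirit of Kulik and Scheutzow (2020) and Hamaguchi (2023). It also uses an analogue of the decomposition lemma of Fonseca, Müller and Pedregal (1998).

Section 2 gives the setting and two lemmas on the kernel. Section 3 states the results, Section 4 describes the algorithms, and Section 5 treats rough volatility models. Section 6 concludes. Theorems 1, 2 and 3 are proved in the Appendix.

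## 2. Preparation

Fix $H_1,\dots,H_N\in(0,1/2]$. Put $H=\min_iH_i$, $|\mathbf H|=\sum_iH_i$ and $t^{\mathbf H}=\operatorname{diag}(t^{H_i})$. Let $K(t)=t^{-1/2}t^{\mathbf H}$ for $t>0$, and $K(t)=0$ for $t\le0$. We consider
$$X_t=\int_0^tK(t-s)\,dZ_s,\qquad dZ_s=b(s,X_s)\,ds+a(s,X_s)^{1/2}\,dB_s,\qquad t\in[0,1],\tag{2.1}$$
where $B$ is an $N$-dimensional Brownian motion. Other horizons and initial values reduce to this case by scaling and translation. We assume the following condition.

**[H]** The drift $b$ is Borel and $|b|\le L$. For some $0<\lambda\le\Lambda$ and $\alpha\in(0,1]$,
$$\lambda I\le a\le\Lambda I,\qquad \|a(t,x)-a(s,y)\|\le L(|t-s|^H+|x-y|)^\alpha .$$

Set $\gamma=\alpha H$. A continuous weak solution exists. For $b=0$ this follows from Abi Jaber, Cuchiero, Larsson and Pulido (2021), with time as an extra coordinate, and Girsanov's theorem adds the drift. We fix any such solution, with filtration $(\mathcal F_t)$. Constants $C$ depend only on $N$, the $H_i$ and the constants in [H], unless indicated otherwise.

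The forward curve is
$$\Theta_s(t)=\int_0^sK(t-r)\,dZ_r,\qquad s,t\in[0,1].$$
Thus $\Theta_s(t)=X_t$ for $t\le s$. Write $\|\cdot\|_*$ for the norm of $C^{H/2}[0,1]$, and $\|u\|$ for the $L^2$ norm of a function $u$. We have
$$\int_s^{s+h}\|K(t-r)-K(t'-r)\|^2dr\le C\min(h,|t-t'|)^{2H}.$$
By the Burkholder–Davis–Gundy inequality and Kolmogorov's criterion, $\Theta$ has a jointly continuous version and
$$\mathbb E[\|\Theta_{s+h}-\Theta_s\|_*^p\mid\mathcal F_s]\le C_ph^{pH/4},\qquad p\ge1.\tag{2.2}$$
This uses only the boundedness of the coefficients of $Z$. The Cauchy–Schwarz inequality gives, for measurable $E\subset[0,1]$,
$$\|K*u\|_*\le C\|u\|,\qquad |(K*(u1_E))_i(t)|\le C|E|^{H_i}\|u\|.\tag{2.3}$$

We count cost in the real number model. One unit is charged for an arithmetic operation or comparison, an elementary or gamma function, a uniform, normal or gamma variable, or a value of $a$ or $b$. One unit is also charged for a covariance integral $\int_s^{s'}K_{ii}(t-r)K_{jj}(t'-r)\,dr$. These hypergeometric integrals already occur when $a$ and $b$ are constant.

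### 2.1. Controls for the fractional kernel

**Lemma 1.**

1. *There are diagonal matrix functions $G_\delta(r)=\delta^{-1}G_1(r/\delta)$, $\delta>0$, vanishing for $r\le0$, such that $\|G_1(r)\|\le C(1+|r|)^{-3/2}$ and*
$$K*G_\delta(t)=(1\wedge t/\delta)\,K(t).\tag{2.4}$$
2. *For $e\in\mathbb R^N$ and $0<\varrho\le t_0$, the tent $t\mapsto e\,(1-|t-t_0|/\varrho)_+$ equals $K*\psi$, where $\psi$ vanishes before $t_0-\varrho$ and*
$$\|\psi\|+\sqrt\varrho\,\|\psi\|_\infty\le C|\varrho^{-\mathbf H}e|.$$

*Proof.* By scaling, it suffices to treat one coordinate with $\delta=\varrho=1$. Let $\beta=H_i+1/2$. For part 1, take $g=1_{(0,1)}$ if $\beta=1$. Otherwise, average the overshoot laws of the $\beta$-stable subordinator over the levels $l\in(0,1)$:
$$g(r)=\frac{\sin\pi\beta}{\pi}\int_0^{1\wedge r}\frac{l^\beta\,dl}{r(r-l)^\beta}.$$
This function is bounded and is $O(r^{-1-\beta})$. The beta integral
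$$\int_l^t(t-r)^{\beta-1}(r-l)^{-\beta}\frac{dr}r=\frac{\pi}{\sin\pi\beta}\,t^{\beta-1}l^{-\beta}$$
gives (2.4).

For part 2, the convolution of $t_+^{\beta-1}$ and $t_+^{1-\beta}$ is a positive multiple of $t_+$. The tent is a second difference of $t_+$. The corresponding second difference of $t_+^{1-\beta}$ is bounded and square integrable. ∎

A *chain* is a sequence $\mathbf t=(t_0<t_1<\dots<t_k)$ in $[0,1]$. Put $\delta_j=t_{j+1}-t_j$. Let $\mathbf K(r)$ be the $Nk\times N$ matrix with blocks $K(t_j-r)$, $1\le j\le k$. For a bounded, uniformly positive definite matrix function $c$, set
$$\Sigma[c]=\int_{t_0}^{t_k}\mathbf K(r)c_r\mathbf K(r)^\top dr,\qquad \Sigma^0=\Sigma[I].$$
These matrices are positive definite. We write $|v|_A^2=v^\top A^{-1}v$, and $\varphi_A$ for the centered Gaussian density with covariance $A$. Least squares gives
$$|v|^2_{\Sigma[c]}=\min\Big\{\int_{t_0}^{t_k}|u_r|_{c_r}^2\,dr:\ \int_{t_0}^{t_k}\mathbf K(r)u_r\,dr=v\Big\}.\tag{2.5}$$

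**Lemma 2.** *With $C$ independent of the chain, for all $z_j\in\mathbb R^N$ and all $\phi=K*u$,*
$$\Big|\sum_{j=0}^{k-1}\sqrt{\delta_j}\,\mathbf K(t_j)z_j\Big|^2_{\Sigma^0}\le C\sum_{j=0}^{k-1}|z_j|^2,\tag{2.6}$$
$$\sum_{j=0}^{k-1}\delta_j^{-2H}|\phi(t_{j+1})-\phi(t_j)|^2\le C\|u\|^2.\tag{2.7}$$

*Proof.* Choose $p>2$ with $p(1/2-H)<1$, and let $p'<2$ be its conjugate exponent. Let $\psi^*$ be the $1/p'$ power of the Hardy–Littlewood maximal function of $|\psi|^{p'}$. Then $\|\psi^*\|\le C\|\psi\|$.

Let $\Psi$ be an entry of $G_1$, or the function $x\mapsto K_{ii}(1-x)-K_{ii}(-x)$. In both cases $\Psi\in L^p(-2,2)$, and $|\Psi(x)|\le C|x|^{-1-c}$ for $|x|\ge2$ and some $c>0$. Hölder's inequality on $[-2,2]$ and a dyadic decomposition of its complement give
$$\frac1\delta\int\Big|\Psi\Big(\frac{r-s}\delta\Big)\Big|\,|\psi(r)|\,dr\le C\psi^*(t)\qquad\text{if }|t-s|\le\delta.\tag{2.8}$$
Take $s=t_j$ and $\delta=\delta_j$, square, integrate over $t\in(t_j,t_{j+1})$ and sum over $j$. The second choice of $\Psi$ gives (2.7), since $\delta_j^{-2H}\le\delta_j^{-2H_i}$. The first gives, by duality,
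$$\Big\|\sum_j\sqrt{\delta_j}\,G_{\delta_j}(\cdot-t_j)z_j\Big\|^2\le C\sum_j|z_j|^2.$$
By (2.4), $\int\mathbf K(r)G_{\delta_j}(r-t_j)\,dr=\mathbf K(t_j)$. Now (2.5) gives (2.6). ∎

## 3. Exact simulation with Gaussian expansion method

Fix a chain and values $\mathbf y=(y_1,\dots,y_k)\in(\mathbb R^N)^k$. Put $a_j=a(t_j,y_j)$ and $b_j=b(t_j,y_j)$. Let $\bar a=a_{j+1}$ and $\bar b=b_{j+1}$ on $(t_j,t_{j+1}]$, and set
$$\Sigma=\Sigma[\bar a],\qquad \mathbf m=\int_{t_0}^{t_k}\mathbf K(r)\bar b_r\,dr.$$
On functions of $\theta=(\theta_1,\dots,\theta_k)$, define the commuting operators
$$D_j=\mathbf K(t_j)^\top\nabla_\theta,\qquad A_j=\tfrac12\operatorname{tr}[(a_j-a_{j+1})D_jD_j^\top]+(b_j-b_{j+1})\cdot D_j.$$
For a set $S\subset\{0,\dots,k-1\}$ of *marked* indices, put
$$q(\theta,\mathbf y)=\Big(\prod_{j\in S}A_j\Big)\varphi_\Sigma(\mathbf y-\theta-\mathbf m).\tag{3.1}$$
If $0\in S$, a further value $y_0=\theta_0$ must be specified.

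The derivatives can be replaced by a random product. Let $z_j\in\mathbb C^N$, $j\in S$, be independent, with independent entries uniform on the unit circle. Define
$$w_j=\frac{(b_j-b_{j+1})\cdot\bar z_j}{\sqrt{\delta_j}}+\frac1{2\delta_j}\sum_{i,l}(1+1_{\{i=l\}})(a_j-a_{j+1})_{il}\,\bar z_{ji}\bar z_{jl},$$
$$\hat q=\operatorname{Re}\Big[\varphi_\Sigma\Big(\mathbf y-\theta-\mathbf m-\sum_{j\in S}\sqrt{\delta_j}\,\mathbf K(t_j)z_j\Big)\prod_{j\in S}w_j\Big].\tag{3.2}$$

**Lemma 3.** *We have $\mathbb E\hat q=q$. Moreover, let $\eta\in(0,1]$, $M=2\Lambda/\eta$ and $v=\mathbf y-\theta$. Then*
$$|\hat q|\le C_\eta^k\,e^{-(1-\eta)|v|_\Sigma^2/2}\,\varphi_{M\Sigma^0}(v)\prod_{j\in S}\delta_j^{\gamma-1}\big(1+\delta_j^{-H}|\theta_{j+1}-\theta_j|\big)^\alpha.\tag{3.3}$$

*Proof.* The first assertion is Cauchy's formula $\mathbb E[\bar z^\nu\Phi(z)]=\partial^\nu\Phi(0)/\nu!$ for entire functions $\Phi$.

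Let $h=\mathbf m+\sum_{j\in S}\sqrt{\delta_j}\mathbf K(t_j)z_j$. By (2.5) and (2.6), $|\operatorname{Re}h|_\Sigma^2+|\operatorname{Im}h|_\Sigma^2\le Ck$. Since $\lambda\Sigma^0\le\Sigma\le\Lambda\Sigma^0$,
$$|\varphi_\Sigma(v-h)|\le C_\eta^k(\det\Sigma^0)^{-1/2}e^{-(1/2-\eta/8)|v|_\Sigma^2}.$$
With $v_0=0$, condition [H] and $\gamma\le1/2$ give
$$|w_j|\le C\delta_j^{\gamma-1}\big(1+\delta_j^{-H}|\theta_{j+1}-\theta_j|\big)^\alpha\big(1+\delta_j^{-H}|v_{j+1}-v_j|\big).$$
By (2.5), (2.7) and $1+x\le C_\epsilon e^{\epsilon x^2}$, the product of the last factors is at most $C_\eta^ke^{\eta|v|_\Sigma^2/8}$. Finally,
$$(\det\Sigma^0)^{-1/2}\le C_\eta^ke^{\eta|v|_\Sigma^2/4}\varphi_{M\Sigma^0}(v).\qquad∎$$

Now take a starting time $r$ and dates $r<T_1<\dots<T_\ell\le1$. Write $X_{\mathbf T}=(X_{T_1},\dots,X_{T_\ell})$ and
$$\Delta_m=\{\mathbf s:\ r<s_1<\dots<s_m<T_\ell\}.$$
To almost every $\mathbf s\in\Delta_m$ we associate the chain that starts at $t_0=r$ and lists the $s_i$ and the dates in increasing order. The indices of the $s_i$ are marked. Let $\mathbf y_{\mathbf T}$ be the entries of $\mathbf y$ at the dates, and let $\Theta_r(\mathbf t)=(\Theta_r(t_j))_{j\ge1}$.

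**Theorem 1.** *Under [H], for every bounded Borel function $f$,*
$$\mathbb E[f(X_{\mathbf T})\mid\mathcal F_r]=\sum_{m=0}^\infty\int_{\Delta_m}d\mathbf s\int f(\mathbf y_{\mathbf T})\,q(\Theta_r(\mathbf t),\mathbf y)\,d\mathbf y.\tag{3.4}$$
*The sum and the integrals converge absolutely in $L^1(\mathbb P)$.*

*Proof.* See Appendix A. ∎

**Remark 1.** For $r=0$ we have $\Theta_0=0$, so the law to be sampled does not depend on the choice of weak solution. For a common Hurst index, Hamaguchi (2023) proved uniqueness in law when $\alpha(H+1/2)>1/2$.

We next randomize (3.4) with $r=T_0=0$. Let $h_i=T_i-T_{i-1}$. Independently for each $i$, draw $m_i$ with $\mathbb P(m_i=m)=2^{-m-1}$, $m\ge0$. Place $m_i$ marked times in $(T_{i-1},T_i)$ so that the successive gaps, divided by $h_i$, have the Dirichlet law with parameters $(1,\gamma,\dots,\gamma)$. The density of $\mathbf s$ is
$$\pi(\mathbf s)=\prod_{i=1}^\ell\frac{\Gamma(1+\gamma m_i)}{2^{m_i+1}\Gamma(\gamma)^{m_i}h_i^{\gamma m_i}}\prod_{j\in S}\delta_j^{\gamma-1}.$$
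Let $\mathbf y$ be the values on the chain of an independent Gaussian process $\bar X_t=\sqrt M\int_0^tK(t-s)\,dB_s$. With $\theta=0$, define the Malliavin weight
$$\mathcal M=\frac{\hat q}{\pi(\mathbf s)\,\varphi_{M\Sigma^0}(\mathbf y)}.\tag{3.5}$$

**Corollary 1.** *For every bounded Borel function $f$,*
$$\mathbb E[f(X_{\mathbf T})]=\mathbb E[f(\bar X_{\mathbf T})\mathcal M],\qquad |\mathcal M|\le C_\eta^\ell\,e^{-(1-\eta)|\mathbf y|_\Sigma^2/2}.\tag{3.6}$$
*One draw has expected cost at most $C\ell^3$. The constants do not depend on the dates.*

*Proof.* Combine Theorem 1 and Lemma 3, and use $\sup_mC^m/\Gamma(1+\gamma m)<\infty$. A chain of length $k$ costs $O(k^3)$ operations. ∎

From now on, fix dates $0<T_1<\dots<T_\ell=1$, and let constants depend on them. By Corollary 1, $X_{\mathbf T}$ has a density $p$. We estimate $p(\xi)$ on a grid adapted to $\xi$. The construction has three parameters $\eta$, $\mu$ and $R_0$. Put
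$$R=\max(|\xi|,R_0),\qquad n=\lceil R^{2/(1+H)}\rceil.$$
Divide each $[T_{i-1},T_i]$ into $n$ equal cells. This gives a grid $0=r_0<\dots<r_{\ell n}=1$.

Construct $\mathcal M$ with all the grid points $r_1,\dots,r_{\ell n}$ as dates, but draw $\bar X$ conditionally on $\bar X_{\mathbf T}=\xi$. Let $\bar p$ be the Gaussian density of $\bar X_{\mathbf T}$, and set
$$\hat p(\xi)=\bar p(\xi)\,\mathcal M.$$
Corollary 1, applied to each of the countably many grids, shows that $\mathbb E\hat p(\xi)=p(\xi)$ for almost every $\xi$.

The size of this estimator is governed by a finite minimization problem. A *candidate* is a pair $(\mathbf x,E)$ of the following kind.

- The vector $\mathbf x=(x_j)_{j=1}^{\ell n}$ takes the value $\xi_i$ at the date $T_i$. Its other entries lie in $n^{-2}\mathbb Z^N$ and have norm at most $R^2$.
- The set $E$ is a union of at most $\mu n$ cells.

Let $c^{\mathbf x,E}$ equal $\Lambda I$ on $E$, and $a(r_j,x_j)$ on every other cell $(r_{j-1},r_j]$. With the grid as the chain, define
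$$J(\xi)=\min_{(\mathbf x,E)}\tfrac12|\mathbf x|^2_{\Sigma[c^{\mathbf x,E}]}.\tag{3.7}$$

**Theorem 2.** *Under [H], there is $c_0>0$ with the following property. For every $\epsilon>0$, the parameters $\eta,\mu,R_0$ can be chosen so that:*

1. *$J(\xi)\ge c_0|\xi|^2$, and $J(\xi)$ can be computed in at most $e^{\epsilon R^2}$ operations;*
2. *$|\hat p(\xi)|\le e^{-J(\xi)+\epsilon R^2}$ almost surely, for every $\xi$;*
3. *$p(\xi)\ge e^{-J(\xi)-\epsilon R^2}$ for almost every $\xi$.*

*The choice depends on $a$ and $b$ only through the constants in [H].*

*Proof.* See Appendix B. ∎

Our main result follows from these matching bounds.

**Theorem 3.** *Assume [H].*

1. *Algorithm 2 below stops almost surely and returns a vector with exactly the law of $(X_{T_1},\dots,X_{T_\ell})$. Its expected cost is bounded by a constant depending only on $N$, the $H_i$, the dates and the constants in [H].*
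2. *For almost every choice of values at some of the dates, the conditional law at the remaining dates can be sampled exactly at finite expected cost.*

*Proof.* See Appendix C. ∎

**Remark 2.** By part 2, a simulated path can be refined at new dates without changing the values already drawn. The cost in part 2 depends on those values.

## 4. Computation with Malliavin weights

### 4.1. From a signed weight to a coin

We use the following theorem of Huber (2016). Let $\kappa\in(0,1)$ be known, and suppose that independent coins are available whose unknown mean $u$ satisfies $2u\le1-\kappa$. Then a coin of mean exactly $2u$ can be generated from at most $19/\kappa$ input coins on average, with bounded expected additional work per coin. We call this procedure the *doubling factory*.

Take $\epsilon=c_0/8$ in Theorem 2, and set
$$p^+(\xi)=e^{-J(\xi)+\epsilon R^2},\qquad \mathcal G(\xi)=e^{\epsilon R_0^2-c_0|\xi|^2/2}.$$

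**Algorithm 1** (input coin at $\xi$).

1. Form the grid for $\xi$, and draw the marked times in its cells.
2. Draw $\bar X$ on the resulting chain, conditionally on $\bar X_{\mathbf T}=\xi$.
3. Draw the $z_j$, and compute $\hat p(\xi)$ from (3.2) and (3.5).
4. Return 1 with probability $\frac12(1-\hat p(\xi)/p^+(\xi))$, and 0 otherwise.

**Algorithm 2** (exact sampler).

1. Draw $\xi\sim\mathcal N(0,c_0^{-1}I)$, and compute $J(\xi)$ by listing the candidates.
2. With probability $1-p^+(\xi)/\mathcal G(\xi)$, go back to step 1.
3. Run the doubling factory with $\kappa=e^{-2\epsilon R^2}$ on independent outputs of Algorithm 1.
4. If the factory returns 0, output $\xi$. Otherwise go back to step 1.

### 4.2. Comparison with the Markov case

When all $H_i=1/2$, the Gaussian density in (3.1) factorizes over the intervals of the chain, and (3.4) is the usual parametrix series. Blanchet, Jin and Liu (2026) then handle a large increment by recursive bisection, using the Chapman–Kolmogorov identity. When some $H_i<1/2$, there is no such factorization. Lemma 2 replaces it in the convergence proof, and Theorem 2 replaces the bisection.

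## 5. Examples

### 5.1. Rough local stochastic volatility

Take $N=2$, $H_1=1/2$ and $H_2=H$. Let the first coordinate be the log-price and the second a volatility factor, with
$$a=\begin{pmatrix}v^2&\rho v\zeta\\ \rho v\zeta&\zeta^2\end{pmatrix},\qquad b=\begin{pmatrix}-v^2/2\\ \beta\end{pmatrix}.$$
Here $v,\zeta,\rho,\beta$ may depend on time and on both coordinates. Suppose that $\beta$ is bounded and Borel, that $v,\zeta,\rho$ are bounded and Hölder continuous, and that $v$, $\zeta$ and $1-\rho^2$ are bounded away from zero. Then [H] holds, and Theorem 3 samples price and volatility jointly at any finite set of dates.

### 5.2. The rough Bergomi model

Let $W$ and $B$ be scalar Brownian motions with correlation $\rho\in(-1,1)$. Let
$$Y_t=\int_0^t(t-s)^{H-1/2}dB_s,\qquad dU_t=v(t,Y_t)\,dW_t-\tfrac12v(t,Y_t)^2dt,\qquad U_0=0,$$
where $v(t,y)=e^{\chi(t)+\nu y}$ and $\chi$ is $H$-Hölder. The case $H=1/2$ contains the log-normal SABR model used by Takahashi and Yamada (2016). Condition [H] fails, but the following result holds without modifying the dynamics.

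**Proposition 1.** *For any $x_-<x_+$, the variable $(U_1\vee x_-)\wedge x_+$ can be sampled exactly at finite expected cost.*

*Proof.* Constants in this proof depend on the model and on $x_\pm$. First replace $v$ by $(v\wedge n)\vee n^{-1}$, so that [H] holds with $\alpha=1$. Apply Theorem 1 with the single date 1. Write $y_j=(U_j,Y_j)$, $v_j=v(t_j,Y_j)$ and $\varkappa_j=v_j/v_{j+1}$. Change variables from $\mathbf y$ to $\omega=(W_j,Y_j)_j$ by
$$U_{j+1}-U_j=v_{j+1}(W_{j+1}-W_j)-\tfrac12v_{j+1}^2\delta_j.$$
The measure $q\,d\mathbf y$ keeps the form (3.1). Now $\mathbf m=0$, the matrix $\Sigma$ becomes the covariance $\Sigma^\rho$ of $(W_{t_j},Y_{t_j})_j$, and the differences $a_j-a_{j+1}$ and $b_j-b_{j+1}$ become
$$\begin{pmatrix}\varkappa_j^2-1&\rho(\varkappa_j-1)\\ \rho(\varkappa_j-1)&0\end{pmatrix},\qquad\begin{pmatrix}-\frac12(\varkappa_j^2-1)v_{j+1}\\0\end{pmatrix}.$$

Build $\mathcal M$ from these data, with $\eta=1/4$, $\Lambda=2$ and $\omega\sim\mathcal N(0,M\Sigma^0)$. Let $\bar U=U_k$, $I=\frac12|\omega|_{\Sigma^\rho}^2$ and $V=\sum_jv_{j+1}^2\delta_j$. Uniformly in $n$,
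$$|w_j|\le C\delta_j^{H-1}\exp\big(C\delta_j^{-H}|Y_{j+1}-Y_j|\big)\big(1+v_{j+1}\sqrt{\delta_j}\big).$$
Since $\bar U\le\sqrt{2IV}-V/2$, we have $V\le C(1+I)$ on $\{\bar U\ge x_-\}$. On this event, (2.7) bounds the product over $j$ of the last two factors by $C^ke^{I/4}$. The proofs of Lemma 3 and Corollary 1 then give $|\mathcal M|\le Ce^{-I/2}$ there.

Let $n\to\infty$. Almost surely, $U_1$, $\bar U$ and $\mathcal M$ eventually equal their untruncated versions. By bounded convergence, $\mathbb Ef(U_1)=\mathbb E[f(\bar U)\mathcal M]$ in the original model, for bounded Borel $f$ vanishing below $x_-$.

Let $p^\circ$ be the density of the clipped variable with respect to $\delta_{x_-}+\delta_{x_+}+1_{(x_-,x_+)}dx$. At the two atoms, $1-1_{\{\bar U>x_-\}}\mathcal M$ and $1_{\{\bar U\ge x_+\}}\mathcal M$ are bounded unbiased estimators of $p^\circ$. At an interior point $x$, draw the chain and the $Y_j$, then draw the $W_j$ conditionally on $\bar U=x$. The variable $\varphi_{MV}(x+V/2)\mathcal M$ is unbiased for $p^\circ(x)$, for almost every $x$. It is bounded because $V^{-1/2}\le Ce^{C\sqrt I}$.

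Given $B$, the variable $U_1$ is Gaussian. With probability at least $1/2$, its conditional mean, variance and inverse variance are bounded by a constant. Hence $p^\circ\ge c>0$. Rejection from the normalized reference measure, with the doubling factory used as in Section 4.1, completes the proof. ∎

## 6. Concluding remarks

We have shown that elliptic Volterra equations with fractional kernels can be simulated exactly at finite expected cost, for every Hurst index in $(0,1/2]$ and every Hölder exponent of the diffusion matrix.

The result is theoretical, and we report no numerical experiments. Our constants grow very quickly as $\alpha H$ decreases and as the dimension or the number of dates increases. Reducing them is the main practical question. Two further problems are left open: removing the clipping in Proposition 1, and treating degenerate equations such as the rough Heston model.

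## Appendix A: Proof of Theorem 1

We first bound the factors in (3.3) that depend on the forward curve.

**Lemma 4.** *For any chain and any $s\le s'$, the curve $\theta=\Theta_{s'}-\Theta_s$ satisfies*
$$\mathbb E\Big[\prod_{j=0}^{k-1}\big(1+\delta_j^{-H}|\theta(t_{j+1})-\theta(t_j)|\big)^2\,\Big|\,\mathcal F_s\Big]\le C^k.$$

*Proof.* The product is at most the sum, over all sign vectors $e_j\in\{-1,1\}^N$, of
$$\exp\Big(2\sum_j\delta_j^{-H}e_j\cdot(\theta(t_{j+1})-\theta(t_j))\Big)=\exp\Big(2\int_s^{s'}\psi_r\cdot dZ_r\Big).$$
Here $\psi$ is deterministic, and $\|\psi\|^2\le Ck$ by the dual form of (2.7). Each of the $2^{Nk}$ terms has conditional mean at most $\exp(2L\|\psi\|+2\Lambda\|\psi\|^2)$. ∎

*Step 1: one interval.* Fix $r<t_1<\dots<t_k$. For $s<t_1$, let $\Phi_s(\theta,\mathbf y)$ be the function $\varphi_\Sigma(\mathbf y-\theta-\mathbf m)$ for the chain $(s,t_1,\dots,t_k)$. Let $\Phi'(\theta',\mathbf y')$ be the corresponding function for the chain $(t_1,\dots,t_k)$, where primes on vectors omit the first entry. If $k=1$, put $\Phi'=1$.

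Let $P$ be a monomial in the entries of $D_1,\dots,D_{k-1}$, of degree at most two in each $D_j$. It acts only on $\theta'$. We claim that, for bounded $\mathcal F_r\otimes\mathcal B(\mathbb R^{Nk})$-measurable $F$,
$$\begin{aligned}\mathbb E\int F(X_{t_1},\mathbf y')\,P\Phi'(\Theta_{t_1},\mathbf y')\,d\mathbf y'={}&\mathbb E\int F(\mathbf y)\,P\Phi_r(\Theta_r,\mathbf y)\,d\mathbf y\\&+\int_r^{t_1}\mathbb E\int F(\mathbf y)\,A_0P\Phi_s(\Theta_s,\mathbf y)\,d\mathbf y\,ds.\end{aligned}\tag{A.1}$$
Here curves are evaluated on the chain, and $A_0$ is formed with $t_0=s$ and $y_0=X_s$.

The Cauchy estimate in Lemma 3, together with Lemma 4, gives
$$\mathbb E\int|A_0P\Phi_s(\Theta_s,\mathbf y)|\,d\mathbf y\le C_{\mathbf t}(t_1-s)^{\gamma-1}.$$
Thus all three terms in (A.1) integrate $F$ against finite signed measures. It suffices to take $F$ to be the product of a bounded $\mathcal F_r$-measurable variable and a continuous function of compact support.

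We have $\partial_s\Sigma=-\mathbf K(s)a_1\mathbf K(s)^\top$ and $\partial_s\mathbf m=-\mathbf K(s)b_1$. Therefore
$$\partial_s\Phi_s=-\tfrac12\operatorname{tr}[a_1D_0D_0^\top]\Phi_s-b_1\cdot D_0\Phi_s.$$
Also $d\Theta_s(\mathbf t)=\mathbf K(s)\,dZ_s$. For fixed $\mathbf y$, Itô's formula shows that $P\Phi_s(\Theta_s,\mathbf y)$ has drift $A_0P\Phi_s$. On compact subintervals of $[r,t_1)$ all derivatives are bounded, so the stochastic integral is a martingale.

It remains to let $\delta=t_1-s\downarrow0$. Factor the Gaussian density into the marginal of its first block and the conditional density of the others. The first block has covariance
$$\Sigma_{11}=\delta^{\mathbf H}\hat a(y_1)\delta^{\mathbf H},\qquad \hat a_{il}(y)=\frac{a_{il}(t_1,y)}{H_i+H_l}.$$
Uniformly in $\mathbf y$, the cross covariance satisfies $\Sigma_{21}\delta^{-\mathbf H}=O(\sqrt\delta)$, and $\delta^{-\mathbf H}\mathbf m_1=O(\sqrt\delta)$. The conditional covariance and the remaining entries of $\mathbf m$ converge uniformly to those of $\Phi'$.

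Substitute $y_1=\Theta_s(t_1)+\delta^{\mathbf H}x$. The marginal factor, including the Jacobian, converges to $\varphi_{\hat a(X_{t_1})}(x)$ and has a fixed Gaussian majorant. The conditional factor, after applying $P$, is bounded and converges to $P\Phi'$. Dominated convergence proves (A.1).

The coefficients of $A_j$, $j\ge1$, are bounded Borel functions of $\mathbf y$ and can be absorbed into $F$. Hence (A.1) also holds with $P=\prod_{j\in S}A_j$, for $S\subset\{1,\dots,k-1\}$.

*Step 2: iteration.* Let $U(\mathbf s)$ be the inner integral in (3.4). For nonempty $\mathbf s$, let $V(\mathbf s)$ be the analogous integral for the part of the chain that starts at $s_1$. In it, the index 0 is marked, $\theta=\Theta_{s_1}$ and $y_0=X_{s_1}$. The arguments of $f$ at dates before $s_1$ are the true values of $X$. For the empty sequence, put $V=f(X_{\mathbf T})$ and $s_1=T_\ell$.

Apply (A.1) on each of the intervals into which the dates divide $[r,s_1]$. This gives
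$$\mathbb E[V(\mathbf s)\mid\mathcal F_r]=U(\mathbf s)+\int_r^{s_1}\mathbb E[V(s,\mathbf s)\mid\mathcal F_r]\,ds.$$
By induction, the left side of (3.4) equals the first $m$ terms of the series plus $\int_{\Delta_m}\mathbb E[V(\mathbf s)\mid\mathcal F_r]\,d\mathbf s$.

Lemmas 3 and 4 give
$$\mathbb E|U(\mathbf s)|+\mathbb E|V(\mathbf s)|\le\|f\|_\infty C^{m+\ell}\prod_{j\in S}\delta_j^{\gamma-1}.$$
Dirichlet's integral gives
$$\sum_{m\ge0}C^m\int_{\Delta_m}\prod_{j\in S}\delta_j^{\gamma-1}\,d\mathbf s\le\Big(\sum_{m\ge0}\frac{(C\Gamma(\gamma))^m}{\Gamma(1+\gamma m)}\Big)^\ell<\infty.$$
So the series converges absolutely and the remainder tends to zero in $L^1$. ∎

## Appendix B: Proof of Theorem 2

We first fix $\eta\in(0,1/2)$, then choose $\mu$ by Lemma 5 below, and finally take $R_0$ large. Constants $C$ do not depend on $\eta$. The notation $o(\cdot)$ refers to $R\to\infty$ for fixed $\eta$, uniformly in all other data. We prove parts 2 and 3 with $C\eta$ in place of $\epsilon$, which suffices.

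### B.1. Proof of parts 1 and 2

There are $e^{O(n\log R)}=e^{o(R^2)}$ candidates, and each costs $O(n^3)$ operations. If $u$ attains (2.5) for a minimizing candidate, then $\|u\|^2\le2\Lambda J$ and $|\xi|\le C\|u\|$. This proves part 1.

Consider a path $\phi=K*u$ with $\|u\|\le CR$ and $\phi(T_i)=\xi_i$. We need two observations.

*Rounding.* Round the values of $\phi$ at the grid points other than the dates to $n^{-2}\mathbb Z^N$. The resulting vector $\mathbf x$ is allowed in a candidate, since $|\phi|\le CR$. By Lemma 1, the rounding errors are produced by tents whose controls have total norm at most $Cn\cdot n^{1/2}\cdot n^{-2}\le C$. Taking for $\phi$ a sum of tents at the dates shows that
$$J\le CR^2.\tag{B.1}$$

*Bad cells.* Call a cell bad if the oscillation of $\phi$ on it exceeds $n^{-H/4}$. Apply (2.7) to a chain with two suitable points in each bad cell. Each such cell contributes at least $n^{3H/2}$ to the sum, and $R^2\le n^{1+H}$. So there are at most $Cn^{1-H/2}\le\mu n$ bad cells. On every other cell $(r_{j-1},r_j]$, as quadratic forms,
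$$a(t,\phi(t))=(1+o(1))\,a(r_j,x_j).\tag{B.2}$$

Now let $\mathbf y$ be any configuration used in $\hat p(\xi)$, and let $I=\frac12|\mathbf y|_\Sigma^2$. We show that $I\ge J-o(R^2)$. We may assume $I\le J$. Let $u$ attain (2.5) for $\mathbf y$ and $\bar a$. Then $\|u\|\le CR$, and $\phi=K*u$ passes through all the values $\mathbf y$.

Let $\mathbf x$ be its rounding and $E$ the union of its bad cells. By (B.2), $\bar a\le(1+o(1))c^{\mathbf x,E}$. Hence (2.5) gives
$$\sqrt{2J}\le(1+o(1))\sqrt{2I}+C,$$
as required. Since $\bar p$ is bounded and $C_\eta^{\ell n}=e^{o(R^2)}$, part 2 follows from (3.6) and (B.1).

### B.2. A path with nearly optimal action

Define the action
$$\mathcal I(u)=\frac12\int_0^1|u_t|^2_{a(t,K*u(t))}\,dt.$$
A candidate may use the favorable matrix $\Lambda I$ on a small set. The next lemma shows that this gains almost nothing.

**Lemma 5.** *There is $\mu>0$, depending on $\eta$, with the following property. For every $u\in L^2(0,1)$ and measurable $E\subset[0,1]$ with $|E|\le2\mu$, there are $E'\supset E$ and $u'$ such that*
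$$K*u'=K*u\ \text{ on }([0,1]\setminus E')\cup\{T_1,\dots,T_\ell\},\qquad \|u'-u1_{[0,1]\setminus E'}\|\le\eta\|u\|.$$

*Proof.* We may assume $|E|>0$. Fix a large number $A$. Consider a set $F$ such that $\varrho=A|F|$ is positive and smaller than all $T_i-T_{i-1}$.

Take the maximal dyadic intervals $Q\subset[0,1]$ with $|F\cap Q|>|Q|/A$. They cover $F$ up to a null set, have total length at most $A|F|$, and satisfy $|F\cap Q|\le2|Q|/A$. Put $d(s)=|Q|$ for $s\in F\cap Q$. Let
$$F^+=[0,1]\cap\Big(F\cup\bigcup_Q\big(Q\cup(Q+|Q|)\big)\cup\bigcup_i[T_i-\varrho,T_i+\varrho]\Big).$$
Then $|F^+|\le CA|F|$.

Set $\tilde u(r)=\int_FG_{d(s)}(r-s)u_s\,ds$. By (2.8), for every $\psi\in L^2$,
$$|\langle\tilde u,\psi\rangle|\le C\|u\|\Big(\sum_Q|F\cap Q|\inf_Q(\psi^*)^2\Big)^{1/2}\le CA^{-1/2}\|u\|\,\|\psi\|.$$
By (2.4),
$$K*(u1_F-\tilde u)(t)=\int_FK(t-s)\Big(1-\frac{t-s}{d(s)}\Big)_+u_s\,ds.$$
This vanishes on $[0,1]\setminus F^+$. By (2.3), its value $e_i$ at $T_i$ satisfies $|\varrho^{-\mathbf H}e_i|\le CA^{-H}\|u\|$.

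Let $\psi_i$ be the control of the tent with center $T_i$, half-width $\varrho$ and height $e_i$. Put
$$u^F=u1_{F^c}+\tilde u+\sum_i\psi_i.$$
Then $K*u^F=K*u$ outside $F^+$ and at the dates. Also $\|u^F-u1_{F^c}\|\le CA^{-H}\|u\|$. Choose $A$ so that this is at most $\eta\|u\|/2$.

Define $F_0=E$ and $F_{j+1}=F_j^+$ for $0\le j<\lceil4/\eta^2\rceil$. If $\mu$ is small, all these sets are small enough for the construction. The sets $F_{j+1}\setminus F_j$ are disjoint, so $\|u1_{F_{j+1}\setminus F_j}\|\le\eta\|u\|/2$ for some $j$. Take $E'=F_{j+1}$ and $u'=u^{F_j}$. ∎

Take a minimizing candidate in (3.7) and its optimal control in (2.5). Apply Lemma 5 to the union of the candidate's set $E$ and the bad cells of its path. By (B.1) and (B.2), the resulting control satisfies
$$\sqrt{2\mathcal I(u')}\le(1+o(1))\sqrt{2J}+C\eta R.$$

Put $\tau=R^{-8/\gamma}$, and call the intervals $[T_i-\tau,T_i]$ *windows*. Set the control to zero on the windows. By (2.3), this moves the path by at most $C\tau^HR\le1/R$, so it multiplies the action by at most $1+o(1)$. We have obtained a deterministic control $u$, with path $\phi=K*u$, such that
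$$u=0\text{ on the windows},\quad\|u\|\le CR,\quad|\phi(T_i)-\xi_i|\le1/R,\quad\mathcal I(u)\le J+C\eta R^2.\tag{B.3}$$

### B.3. Crossing a window

Let $0<\varrho\le\tau$. Let $\mathcal B_i$ be the ball with center $\xi_i$ and radius $\varrho$, and let $|\mathcal B|$ be its volume.

**Lemma 6.** *Fix $A>0$, and write $T=T_i$ and $t_*=T-\tau$. If $R$ is large enough in terms of $A$, then*
$$\mathbb P\big(X_T\in\mathcal B_i,\ \|\Theta_T-\Theta_{t_*}\|_*\le1\mid\mathcal F_{t_*}\big)\ge|\mathcal B|$$
*on the event $\{\|\Theta_{t_*}\|_*\le R^2,\ |\tau^{-\mathbf H}(\Theta_{t_*}(T)-\xi_i)|\le A\}$.*

*Proof.* For $s\in[t_*,T)$, apply Theorem 1 from time $s$ with the single date $T$ and $f=1_{\mathcal B_i}$. The term $m=0$ is at most $C|\mathcal B|(T-s)^{-|\mathbf H|}$. By (3.3) with $\eta=1$, the other terms sum in absolute value to at most $C|\mathcal B|(T-s)^{-|\mathbf H|}\,\Xi_s$, where
$$\Xi_s=\sum_{m\ge1}C^m\int_{\Delta_m}\prod_{j\in S}\delta_j^{\gamma-1}\big(1+\delta_j^{-H}|\Theta_s(t_{j+1})-\Theta_s(t_j)|\big)^\alpha\,d\mathbf s.$$

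Split $\Theta_s=\Theta_{t_*}+(\Theta_s-\Theta_{t_*})$ and use $1+x+y\le(1+x)(1+y)$. On the given event, the first part contributes at most $2R^2\delta_j^{-\gamma/2}$ to the $j$th factor. Lemma 4 controls the second part. Minkowski's inequality and Dirichlet's integral give
$$\mathbb E[\Xi_s^2\mid\mathcal F_{t_*}]^{1/2}\le\sum_{m\ge1}(CR^2\tau^{\gamma/2})^m\le CR^{-2}.\tag{B.4}$$
For $s=t_*$, the term $m=0$ is at least $c_A|\mathcal B|\tau^{-|\mathbf H|}$. Hence, for large $R$,
$$\mathbb P(X_T\in\mathcal B_i\mid\mathcal F_{t_*})\ge2|\mathcal B|.$$

Let $\tau_j=2^{-j}\tau$ and $s_j=T-\tau_j$. For $j\ge1$, let
$$F_j=\{\|\Theta_{s_j}-\Theta_{s_{j-1}}\|_*>\tau_j^{H/8}\}.$$
By (2.2), $\mathbb P(F_j\mid\mathcal F_{t_*})\le C_p\tau_j^p$ for every $p$. Condition on $\mathcal F_{s_j}$, and then use (B.4) and the Cauchy–Schwarz inequality:
$$\mathbb P(F_j,\ X_T\in\mathcal B_i\mid\mathcal F_{t_*})\le C|\mathcal B|\tau_j^{-|\mathbf H|}\,\mathbb P(F_j\mid\mathcal F_{t_*})^{1/2}\le C|\mathcal B|\tau_j.$$
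These bounds sum to less than $|\mathcal B|$. If no $F_j$ occurs, then $\|\Theta_T-\Theta_{t_*}\|_*\le\sum_j\tau_j^{H/8}\le1$. ∎

### B.4. Proof of part 3

With $u$ from (B.3), define the deviation of the forward curve by
$$\mathcal D_s(t)=\Theta_s(t)-\int_0^sK(t-r)u_r\,dr.$$
Let $\mathcal I_i$ be the part of $\mathcal I(u)$ coming from $[T_{i-1},T_i]$. Put
$$\Omega_i=\{X_{T_j}\in\mathcal B_j\text{ for }1\le j\le i,\ \ \|\mathcal D_{T_i}\|_*\le(\log R)^{k_i}\}.$$
Here $k_0=0$, and the exponents $k_i$ are chosen recursively, independently of $R$ and $\varrho$. The event $\Omega_0$ is certain. We prove that
$$\mathbb P(\Omega_i\mid\mathcal F_{T_{i-1}})\ge|\mathcal B|\,e^{-\mathcal I_i-C\eta R^2}\qquad\text{on }\Omega_{i-1}.\tag{B.5}$$
Write $t_-=T_{i-1}$, $T=T_i$ and $t_*=T-\tau$. All expectations below are conditional on $\mathcal F_{t_-}$, on the event $\Omega_{i-1}$.

*Step 1: correcting the past.* Divide $[t_-,T]$ into $\lceil(\log R)^{2(k_{i-1}+1)/H}\rceil$ equal intervals. Take the piecewise linear function with value $0$ at $t_-$, value $-\mathcal D_{t_-}$ at the interior nodes, and value $\xi_i-\phi(T)-\mathcal D_{t_-}(T)$ at $T$.

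This function is a sum of tents. By Lemma 1, it equals $K*v$ on $[t_-,T]$, where $v$ is $\mathcal F_{t_-}$-measurable, vanishes before $t_-$, and is bounded by a power of $\log R$. Since $|\mathcal D_{t_-}(t_-)|\le\varrho+1/R$, the Hölder bound on $\mathcal D_{t_-}$ gives
$$\sup_{[t_-,T]}|\mathcal D_{t_-}+K*v|=o(1).\tag{B.6}$$
Outside $\Omega_{i-1}$, put $v=0$.

*Step 2: correcting the new noise.* Let $\kappa=\eta^{1/\gamma}$. Define $w$ on $[t_-,T]$ and $\tilde Z$ on $[t_-,t_*]$ by
$$w_t=-\int_{t_-}^{t\wedge t_*}G_{\kappa(T-s)}(t-s)\,d\tilde Z_s,\qquad d\tilde Z_s=dZ_s-(u_s+v_s+w_s)\,ds.$$
This is a linear Volterra equation for $w$. Its kernel is deterministic and bounded by $C/(\kappa\tau)$, and its forcing term has Gaussian tails uniformly in $t$. It therefore has an adapted solution with $\sup_t\mathbb Ee^{c|w_t|^2}<\infty$ for some $c>0$, which may depend on $R$.

Novikov's criterion applies on short intervals. It gives a probability $\mathbb Q$, equal to $\mathbb P$ on $\mathcal F_{t_-}$, under which $\tilde Z$ is a martingale with bracket $\int a(s,X_s)\,ds$. The conditional relative entropy is
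$$\mathcal H=\frac12\,\mathbb E_{\mathbb Q}\int_{t_-}^{t_*}|u_t+v_t+w_t-b(t,X_t)|^2_{a(t,X_t)}\,dt.$$
The Itô isometry, with $\|G_\delta\|^2\le C/\delta$ and $\|G_\delta\|_\infty\le C/\delta$, gives
$$\mathbb E_{\mathbb Q}\int_{t_-}^T|w_t|^2dt\le\frac C\kappa\log\frac1\tau,\qquad \mathbb E_{\mathbb Q}\int_{t_*}^T|w_t|^2dt\le\int_{t_-}^{t_*}\frac{C\tau\,ds}{\kappa^2(T-s)^2}\le\frac C{\kappa^2}.\tag{B.7}$$

By (2.4) and the stochastic Fubini theorem, for $t\in[t_-,t_*]$,
$$X_t-\phi(t)=\mathcal D_{t_-}(t)+K*v(t)+\int_{t_-}^tK(t-s)\Big(1-\frac{t-s}{\kappa(T-s)}\Big)_+d\tilde Z_s.$$
The last integrand vanishes when $t-s\ge\kappa$. With (B.6), this yields
$$\mathbb E_{\mathbb Q}|X_t-\phi(t)|^\alpha\le C\kappa^\gamma+o(1)\le C\eta.$$
Since $u$ is deterministic,
$$\mathbb E_{\mathbb Q}|u_t|^2_{a(t,X_t)}\le|u_t|^2_{a(t,\phi(t))}+C\eta|u_t|^2.$$
The mean squared $L^2$ norm of $v+w-b$ is $o(R^2)$. Therefore
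$$\mathcal H\le\mathcal I_i+C\eta R^2.\tag{B.8}$$

*Step 3: reaching the window.* Because $\kappa\le1$, (2.4) gives
$$\int_{t_-}^TK(T-t)w_t\,dt=-\int_{t_-}^{t_*}K(T-s)\,d\tilde Z_s.$$
The control $u$ vanishes on the window, so the choice of $K*v(T)$ implies
$$\Theta_{t_*}(T)=\xi_i-\int_{t_*}^TK(T-t)(v_t+w_t)\,dt.$$
By (2.3) and (B.7),
$$\mathbb E_{\mathbb Q}|\tau^{-\mathbf H}(\Theta_{t_*}(T)-\xi_i)|\le C/\kappa.$$
By (2.3), (B.7) and (2.2) applied to $\tilde Z$, the quantity $\mathbb E_{\mathbb Q}\|\mathcal D_{t_*}\|_*$ is bounded by a power of $\log R$. Markov's inequality now gives $A=A_\eta$ and $k_i$ such that the event
$$\mathcal A=\{|\tau^{-\mathbf H}(\Theta_{t_*}(T)-\xi_i)|\le A,\ \ \|\mathcal D_{t_*}\|_*\le(\log R)^{k_i}-1\}$$
has conditional $\mathbb Q$-probability at least $1-\eta$.

The entropy inequality $\mathbb Q(\mathcal A)\log(1/\mathbb P(\mathcal A))\le\mathcal H+\log2$, together with (B.8) and $\mathcal I_i\le CR^2$, gives
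$$\mathbb P(\mathcal A\mid\mathcal F_{t_-})\ge e^{-\mathcal I_i-C\eta R^2}.$$
On $\mathcal A$ we have $\|\Theta_{t_*}\|_*\le CR+(\log R)^{k_i}\le R^2$. Also $\mathcal D_T-\mathcal D_{t_*}=\Theta_T-\Theta_{t_*}$. Lemma 6 now proves (B.5).

Multiplying (B.5) over $i$ and using (B.3), we obtain
$$\mathbb P(X_{T_i}\in\mathcal B_i,\ 1\le i\le\ell)\ge|\mathcal B|^\ell e^{-J(\xi)-C\eta R^2}$$
for every $\xi$ and every $\varrho\le\tau$. The required size of $R_0$ does not depend on $\varrho$. Let $\varrho\downarrow0$. Lebesgue's differentiation theorem proves part 3. ∎

## Appendix C: Proof of Theorem 3

Since $R^2\le|\xi|^2+R_0^2$, part 1 of Theorem 2 gives $p^+\le\mathcal G$. By part 2, the probability in step 4 of Algorithm 1 lies in $[0,1]$. For almost every $\xi$, the mean $u$ of that coin satisfies
$$2u=1-\frac{p(\xi)}{p^+(\xi)}\le1-e^{-2\epsilon R^2},$$
by part 3. The doubling factory therefore applies, and it returns 0 with probability $p(\xi)/p^+(\xi)$.

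A proposal has density $\mathcal G/\int\mathcal G$ and is accepted with probability $p/\mathcal G$. Hence the output has density $p$, and the number of trials is geometric with mean $\int\mathcal G<\infty$.

One input coin has expected cost at most $Cn^3\le CR^6$. By Huber's bound and Wald's identity, a trial at $\xi$ has expected cost at most $CR^6e^{2\epsilon R^2}$, including the computation of $J(\xi)$. Since $2\epsilon=c_0/4$,
$$\int R^6e^{2\epsilon R^2}e^{-c_0|\xi|^2/2}\,d\xi<\infty.$$
A second application of Wald's identity proves part 1.

For part 2, write $\xi=(\xi',\xi'')$, where $\xi'$ contains the prescribed values. Run Algorithm 2, drawing only $\xi''$. By Fubini's theorem, for almost every $\xi'$ the preceding statements hold for almost every $\xi''$. The accepted value has density proportional to $p(\xi',\cdot)$. The acceptance probability is positive by part 3 of Theorem 2, and the expected cost of a trial is finite by the same Gaussian integral. ∎
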